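# The Refined Sphere Packing Bound Without Symmetry Hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** The optimal error probability of an arbitrary discrete memoryless channel is determined up to multiplicative constants at every rate between the critical rate and the capacity, with no restriction on the codes. The prefactor is specified by a Laplace integral over the orders of the Rényi capacity. As a consequence, the sphere packing bound with a prefactor that is $\Omega(n^{-(1+|E_{sp}'(R)|)/2})$ holds for all codes at all but finitely many rates. It was previously known only for symmetric channels and for constant composition codes. For finite input sets and arbitrary output spaces, it holds at almost all rates. The exceptional rates cannot be removed: the degree of the prefactor can be arbitrarily close to $1/2+|E_{sp}'(R)|$, and this is the worst case.

## I. Introduction

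For a few classical channels, the decay of the optimal error probability $P_e^{(n)}$ with the block length $n$ has long been known up to a constant factor. Let $E_{sp}$ be the sphere packing exponent and let $\rho_R$ be the magnitude of its left derivative at the rate $R$. Between the critical rate and the capacity, Elias [1], Shannon [2], and Dobrushin [3] obtained
$$P_e^{(n)}=\Theta\big(n^{-\frac{1+\rho_R}{2}}e^{-nE_{sp}(R)}\big)\tag{1.1}$$
for the binary symmetric channel, the Gaussian channel, and the strongly symmetric channels, respectively. For the binary erasure channel, Elias obtained
$$P_e^{(n)}=\Theta\big(n^{-\frac12}e^{-nE_{sp}(R)}\big).\tag{1.2}$$

The exponent in these expressions is correct for every discrete memoryless channel (DMC) [4], [5]. The prefactor has been known only in part. Altuğ and Wagner [6] proved the upper bound in (1.2) for all DMCs, and the one in (1.1) under a nonsingularity condition; see also [7], [8].

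The lower bound in (1.1), called the refined sphere packing bound (SPB), has required symmetry of either the channel or the code. Altuğ and Wagner proved it for constant composition codes, up to an arbitrarily small loss in the degree [9]. They also showed that every Gallager symmetric channel obeys either (1.1) or (1.2) [10]. Classical-quantum versions appear in [11]. Nakiboğlu [12] derived the refined SPB with explicit constants for constant composition codes, Rényi symmetric channels, and Gaussian channels, and posed the removal of the symmetry assumptions as the main remaining problem.

For arbitrary codes, one can pass to the most populous composition. This multiplies the prefactor by $n^{-(|\mathcal X|-1)\rho_R}$, where $\mathcal X$ is the input set. Augustin's method avoids compositions [13], but its polynomial prefactors do not match the upper bounds either.

Our main aim is to close this gap for every DMC and every rate between the critical rate and the capacity. We show that
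$$P_e^{(n)}=\Theta\big(\xi_n\,n^{-\frac12}e^{-nE_{sp}(R)}\big),\qquad\text{where}\qquad \sqrt n\int_0^\infty\sigma_n(s)\,e^{-ng(s)}\,\xi_n^{\,s}\,ds=1.$$
Here $g(s)$ measures how far the order $s/(1+s)$ is from attaining $E_{sp}(R)$. The single-letter quantity $\sigma_n(s)\in[1,\sqrt n]$ measures the spread of the likelihoods of competing codewords.

Outside a finite set of rates, the formula gives (1.1) for all channels with positive entries and (1.2) for all singular channels. At the exceptional rates it can give infinitely many other prefactors. In particular, the refined SPB is false in general.

Several ingredients come from earlier work. The tilting argument through the Augustin mean is that of [12]. Averaging over orders is due to Augustin, see [13]. Tomamichel and Tan [15] mixed a net of output distributions to avoid the loss due to compositions at fixed error probability. Polyanskiy [17] used a non-product output distribution for the erasure channel. Our auxiliary measure is a localized version of Shtarkov's [18].

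Section II describes the model. Section III collects the probabilistic tools. Section IV reviews the information measures and the sphere packing exponent. Section V states and proves the results, and Section VI discusses what remains open. Four technical lemmas are proved in the appendices.

## II. Model and Notation

A channel $W$ assigns a probability measure $W_x$ on a measurable space $\mathcal Y$ to each $x$ in a finite set $\mathcal X$. It is *discrete* if $\mathcal Y$ is finite. We identify measures with their densities with respect to the counting measure in the discrete case, and with respect to $\sum_xW_x$ otherwise. Thus the reference measure is finite and $W(y|x)\le1$. We discard outputs that no input can produce.

The set of probability mass functions on $\mathcal X$ is $\mathcal P$. Sequences of length $n$ are written $\mathbf x,\mathbf y$, and product measures $W^n,q^n$. In the discrete case, $\hat q$ is the composition of $\mathbf y$, $H$ is the entropy, and $\langle q,f\rangle=\sum_yq(y)f(y)$.

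We write $D$ for the Kullback–Leibler divergence, $D(V\|W|p)=\sum_xp(x)D(V_x\|W_x)$, and $d^2(q,q')=\int(\sqrt q-\sqrt{q'})^2$. For $\alpha\in(0,1)$ we have the standard inequalities
$$\min\{\alpha,1-\alpha\}\,d^2(q,q')\le1-\int q^\alpha q'^{\,1-\alpha}\le d^2(q,q')\le D(q\|q').\tag{2.1}$$

An $(M,L)$ code has $M$ codewords in $\mathcal X^n$ and a decoder that outputs a list of at most $L$ messages. An error occurs when the transmitted message is not in the list. For fixed $R$ and $L$, $P_e^{(n)}$ is the least average error probability of an $(\lceil Le^{nR}\rceil,L)$ code. Ordinary decoding is the case $L=1$.

The letters $c$ and $K$ denote positive constants that may change from line to line. They may depend on $W$, $R$, $L$, and a fixed compact set of orders. They never depend on $n$, the particular order, the input distribution, or the sequences. The same holds for $O(\cdot)$.

## III. Hypothesis Testing and the Berry–Esseen Theorem

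Let $\mu$ be a finite measure on $\mathcal Y^n$, and let $\mathcal D_m$ be the set of outputs whose list contains the message $m$. The error probability of $m$ plus $\mu(\mathcal D_m)$ is at least $\int\min\{W^n(\cdot|\mathbf x_m),\mu\}$. Moreover, $\sum_m\mu(\mathcal D_m)\le L\|\mu\|$. Averaging over $m$ gives the usual hypothesis testing converse [4], [16]:
$$P_e^{(n)}\ge\min_{\mathbf x}\int\min\{W^n(\cdot|\mathbf x),\mu\}-e^{-nR}\|\mu\|.\tag{3.1}$$

We use Bikelis's non-uniform version of the Berry–Esseen theorem [19]. If $S$ is a sum of independent variables $\zeta_i$ and $\Phi$ is the standard normal distribution function, then for an absolute constant $K$ and all real $z$,
$$\Big|\mathbf P\big[S-\mathbf ES<z\sqrt{\operatorname{Var}S}\big]-\Phi(z)\Big|\le\frac{K}{1+|z|^3}\,\frac{\sum_i\mathbf E|\zeta_i-\mathbf E\zeta_i|^3}{(\operatorname{Var}S)^{3/2}}.\tag{3.2}$$

**Lemma 3.1.** *Let $(\zeta_i,U_i)$, $i\le n$, be independent pairs, where $\zeta_i$ is real and $U_i$ is a zero-mean Euclidean vector. Put $S=\sum\zeta_i$ and $U=\sum U_i$. Suppose that*
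$$\operatorname{Var}S\ge c_0n,\qquad\sum\mathbf E|\zeta_i-\mathbf E\zeta_i|^3\le K_0n,\qquad|a-\mathbf ES|\le K_0\sqrt n,\qquad\mathbf E\|U\|^2\le K_0.$$
*Then there are $B$ and $n_0$, depending only on $c_0$ and $K_0$, such that for $n\ge n_0$*
$$\mathbf P\big[|S-a|\le B,\ \|U\|\le B\big]\ge n^{-1/2}.$$

*Proof.* Hölder's inequality gives $\operatorname{Var}S\le Kn$. By (3.2), there is then a constant $w$ with $\mathbf P[|S-a|\le w]\ge2n^{-1/2}$ for large $n$.

Each $\zeta_i$ has variance at most $(K_0n)^{2/3}$. Hence the indices can be split into two groups, each carrying variance at least $c_0n/3$. By (3.2), the sum of the $\zeta_i$ in either group lies in any given interval of length $2w$ with probability at most $Kn^{-1/2}$.

If $\|U\|>B$, then the $U_i$ of one group have a sum of norm greater than $B/2$. For each group this has probability at most $4K_0/B^2$. Conditioning on that group gives
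$$\mathbf P\big[|S-a|\le w,\ \|U\|>B\big]\le 8K_0KB^{-2}n^{-1/2}.$$
Choose $B\ge w$ so that the right side is at most $n^{-1/2}$. ∎

**Lemma 3.2.** *Let $T$ be a sum of independent variables bounded by $K_0$, and let $\Sigma=1+\sqrt{\operatorname{Var}T}$. For $\alpha\ge c_0>0$ and all real $z$,*
$$\mathbf E\,e^{-\alpha|T-z|}\le\frac{K\,\Sigma}{(\Sigma+|z-\mathbf ET|)^2},$$
*where $K$ depends only on $c_0$ and $K_0$.*

*Proof.* The probability $\mathbf P[|T-z|\le1]$ obeys a bound of this form. This follows from (3.2) if $\operatorname{Var}T\ge1$, and from Chebyshev's inequality otherwise. Shifting $z$ by an integer $j$ increases the bound by a factor of at most $(1+|j|)^2$. Sum over $j$ with the weights $e^{-\alpha|j|}$. ∎

## IV. Information Measures and the Sphere Packing Exponent

We index the orders by $s\in(0,\infty)$ and always write $\alpha=s/(1+s)$. Gallager's parameter is $1/s$.

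### A. The Rényi Information, Capacity, and Center

For $P\in\mathcal P$, define
$$f_{s,P}=\sum_xP(x)W_x^\alpha,\qquad Z_s(P)=\Big(\int f_{s,P}^{1/\alpha}\Big)^{\alpha},\qquad q_{s,P}=\Big(\frac{f_{s,P}}{Z_s(P)}\Big)^{1/\alpha}.$$
The Rényi information is $I_s(P)=-(1+s)\ln Z_s(P)$, and the Rényi capacity is $C(s)=\max_PI_s(P)$. The function $C(s)$ is continuous and nondecreasing, with values in $[0,\ln|\mathcal X|]$. Its limit at infinity is the capacity $C$, and we denote its limit at zero by $R_\infty$.

The function $Z_s$ is convex and takes values in $[1/|\mathcal X|,1]$. For every probability measure $q$, the definitions give
$$\sum_xP(x)\int W_x^\alpha q^{1-\alpha}=Z_s(P)\int q_{s,P}^\alpha\,q^{1-\alpha}.\tag{4.1}$$

Call $P$ *optimal* at $s$ if $I_s(P)=C(s)$, and put $q_s=q_{s,P}$ for such a $P$. The first order conditions for minimizing $Z_s$ (cf. [5, Thm. 5.6.5]) are
$$\int W_x^\alpha q_s^{1-\alpha}\ge e^{-(1-\alpha)C(s)}\quad\text{for all }x,\text{ with equality if }P(x)>0.\tag{4.2}$$
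An input attaining equality is called *tight* at $s$. Combining (2.1), (4.1), and (4.2), we get
$$d^2(q_{s,P},q_s)\le K\big(C(s)-I_s(P)\big)\qquad\text{for all }P\in\mathcal P.\tag{4.3}$$
In particular, the Rényi center $q_s$ is unique, and hence continuous in $s$. We will work with the convex sets
$$\mathcal K_t=\{P\in\mathcal P: I_s(P)\ge C(s)-t/n\}.$$

The tilted joint distribution and the information density are
$$J_{s,P}(x,y)=\frac{P(x)W(y|x)^\alpha q_{s,P}(y)^{1-\alpha}}{Z_s(P)},\qquad\imath(x,y)=\ln\frac{W(y|x)}{q_{s,P}(y)}.$$
The output marginal of $J_{s,P}$ is $q_{s,P}$. The function $w^\alpha q^{1-\alpha}|\ln(w/q)|^k$ extends continuously to $w,q\ge0$, and our densities are bounded. Therefore
$$\int J_{s,P}(x,\cdot)\,|\imath(x,\cdot)|^k\le KP(x),\qquad k=1,2,3.\tag{4.4}$$
Let $\vartheta(s,P)=\mathbf E[\operatorname{Var}(\imath\,|X)]$ under $J_{s,P}$. By bounded convergence and (4.4), $\vartheta$ is continuous.

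### B. The Augustin Information

For $p\in\mathcal P$, the Augustin information is
$$A_s(p)=\min_q\Big[-(1+s)\sum_xp(x)\ln z_x\Big],\qquad z_x=\int W_x^\alpha q^{1-\alpha}.$$
We use the following facts from [14], which are recalled in [12, §IV]. The minimizer $q$ is unique. It dominates $W_x$ whenever $p(x)>0$. The tilted channel $V_x=W_x^\alpha q^{1-\alpha}/z_x$ satisfies $\sum_xp(x)V_x=q$.

Put $\dot A_s(p)=D(V\|W|p)$. By substitution, $A_s(p)=D(V\|q|p)+s\dot A_s(p)$.

**Lemma 4.1.**

*(a) There is a $P\in\mathcal P$ with $p(x)V_x(y)=J_{s,P}(x,y)$, $q=q_{s,P}$, and $A_s(p)\le I_s(P)$.*

*(b) $\dot A_s(p)$ is the derivative of $A_s(p)$ in $s$. It is Lipschitz in $s$ on compact sets, uniformly in $p$.*

*Proof.* Take $P(x)$ proportional to $p(x)/z_x$. The identity $\sum p(x)V_x=q$ gives $q=q_{s,P}$ and $1/Z_s(P)=\sum p(x)/z_x$. Jensen's inequality completes the proof of (a).

For (b), let $V'$ and $q'$ correspond to $s'$, and put $\Delta=D(V'\|V|p)$. This is finite because $q\ge p(x)^{1/\alpha}W_x$. Substitution gives
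$$D(V'\|q|p)+s\dot A_{s'}=A_s+(1+s)\Delta.$$
Furthermore, $D(V'\|q|p)=D(V'\|q'|p)+D(q'\|q)$, and $D(q'\|q)\le\Delta$ by data processing. Hence
$$A_s+s\Delta\le A_{s'}+(s-s')\dot A_{s'}.\tag{4.5}$$
Adding the same inequality with $s$ and $s'$ exchanged yields $s\Delta\le(s'-s)(\dot A_s-\dot A_{s'})$.

Next let $\psi(a)=a(1+|\ln(a^2/W)|)$. The derivative of $a^2\ln(a^2/W)$ is at most $2\psi(a)$ in magnitude. The function $\psi$ is at most $2\sqrt W$ on $[0,\sqrt W]$ and is increasing beyond. Thus
$$\Big|V\ln\frac VW-V'\ln\frac{V'}W\Big|\le2\big|\sqrt V-\sqrt{V'}\big|\big(2\sqrt W+\psi(\sqrt V)+\psi(\sqrt{V'})\big).$$
The second moment of $\ln(V/W)=-(1-\alpha)\imath-\ln z_x$ under $J_{s,P}$ is bounded, by (4.4), $z_x\le1$, and $\sum p(x)/z_x\le|\mathcal X|$. The same holds for $V'$. The Cauchy–Schwarz inequality now gives $|\dot A_s-\dot A_{s'}|\le K\sqrt\Delta$.

The two estimates imply $|\dot A_s-\dot A_{s'}|\le K|s-s'|$. Then (4.5) and its mirror image identify $\dot A_s$ as the derivative. ∎

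### C. The Sphere Packing Exponent

Fix $R\in(R_\infty,C)$ and define
$$E=E_{sp}(R)=\sup_{s>0}\frac{C(s)-R}{s},\qquad g(s)=R+sE-C(s).$$
Then $0<E<\infty$ and $g\ge0$. The zeros of $g$ form a nonempty compact subset of $(0,\infty)$, and the smallest zero is $1/\rho_R$.

Different rates have no zero in common. Indeed, $g(s)=0$ forces $E$ to equal the derivative of $I_s(P)$ in $s$ for any $P$ optimal at $s$. Thus $\rho_R$ is strictly decreasing in $R$, and $\rho_R<1$ precisely when $R$ is above the critical rate.

**Lemma 4.2.** *For all small enough $\delta>0$, the set $\{(s,P):I_s(P)\ge R+sE-2\delta\}$ is compact, and $\vartheta\ge c$ on it.*

*Proof.* The set is compact when $2\delta<R-R_\infty$. By continuity, it suffices to show that $\vartheta(s,P)>0$ when $g(s)=0$ and $P$ is optimal at $s$.

Suppose not. Then for each $x$ in the support of $P$, the ratio $W_x/q_s$ is constant on $\{W_x>0\}$. By (4.2) this constant is $e^{C(s)}$. Computing $f_{s,P}$ shows that $P\{x:W(y|x)>0\}=e^{-C(s)}$ for $q_s$-almost all $y$. It follows that $I_{s'}(P)=C(s)$ for every $s'$. Letting $s'\to0$ gives $R_\infty\ge C(s)>R$, a contradiction. ∎

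We fix such a $\delta$ and put
$$\mathcal I=\{s:g(s)\le\delta\},\qquad\underline s=\min\mathcal I.$$
As $\delta\downarrow0$, the compact set $\mathcal I$ shrinks to the zero set of $g$, so $\underline s\to1/\rho_R$. When $\rho_R<L$, we choose $\delta$ so that $\underline s>1/L$.

## V. The Refined Sphere Packing Bound

### A. The Order of the Optimal Error Probability

Let $W$ be discrete. Let $b_P(y)$ and $v_P(y)$ be the mean and the variance of $\ln W(y|X)$ when $X$ has the distribution
$$J_{s,P}(x|y)=P(x)W(y|x)^\alpha/f_{s,P}(y).$$
Both are taken to be zero if $f_{s,P}(y)=0$. Let $\mathcal P_n(s)$ be the convex set of all $P$ with full support and $I_s(P)>C(s)-1/n$. With suprema over $\mathcal P_n(s)$, define
$$\omega=1+\sup_P\sqrt{n\langle q_s,v_P\rangle},\qquad\tau=\omega+\sup_{P,P'}n\langle q_s,b_P-b_{P'}\rangle,\qquad\sigma_n(s)=\min\{\tau,\sqrt n\}.$$
The suprema can be restricted to rational distributions, so $\sigma_n$ is measurable. The quantity $\langle q_s,v_P\rangle$ is a tilted form of Polyanskiy's reverse dispersion, see [10].

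Let $\xi_n$ be the unique positive root of
$$\Gamma_n(\xi):=\sqrt n\int_0^\infty\sigma_n(s)\,e^{-ng(s)}\,\xi^s\,ds=1.\tag{5.1}$$

**Theorem 5.1.** *For every discrete channel, every $R\in(R_\infty,C)$, and every $L$, there is a $c>0$ such that for all large $n$*
$$P_e^{(n)}\ge c\,\xi_n\,n^{-1/2}e^{-nE_{sp}(R)}.$$
*If $\rho_R<L$, then there is also a $K$ such that for all large $n$*
$$P_e^{(n)}\le K\,\xi_n\,n^{-1/2}e^{-nE_{sp}(R)}.$$

For $L=1$ the bounds match at all rates between the critical rate and the capacity. At any other rate in $(R_\infty,C)$, they match once the list is long enough.

**Theorem 5.2.** *For a finite input set and an arbitrary output space, the lower bound of Theorem 5.1 holds with $\sigma_n(s)$ replaced by $\sqrt n$ in (5.1).*

Both proofs discretize the integral. What follows applies to either choice of $\sigma_n$.

For small $\eta>0$ we have $\Gamma_n(e^{n\eta})\to\infty$ and $\Gamma_n(e^{-n\eta})\to0$. Hence $\ln\xi_n=o(n)$. Outside $\mathcal I$ we have $g(s)\ge c(1+s)$. These orders therefore contribute $o(1)$ to $\Gamma_n(\xi)$ whenever $\ln\xi=o(n)$.

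For a constant $\theta>0$ to be chosen later, define $\epsilon$, $E_n$, $r(s)$, and $u_s$ by
$$\epsilon=\theta\xi_nn^{-1/2}e^{-nE}=n^{-1/2}e^{-nE_n},\qquad r(s)=C(s)-sE_n,\qquad u_s=n\big(r(s)-E_n\big).$$
Then $E_n\to E$ and $e^{nr(s)}=e^{nR-ng(s)}(\theta\xi_n)^s$. The constants $c$ and $K$ below do not depend on $\theta$, although the meaning of "large $n$" may.

A *grid* is a set $\mathcal G=\mathcal I\cap\{(j+h)/\sqrt n:j\in\mathbb Z\}$ with $h\in[0,1)$. Put
$$\mathsf M(\mathcal G)=\sum_{s\in\mathcal G}\sigma_n(s)e^{nr(s)}.$$
The average of $\mathsf M(\mathcal G)$ over $h$ is $e^{nR}$ times the part of $\Gamma_n(\theta\xi_n)$ coming from $\mathcal I$. Thus for large $n$ there is a grid with
$$\mathsf M(\mathcal G)\le\theta^{\underline s}e^{nR}\ \text{ if }\theta\le1,\qquad\qquad\mathsf M(\mathcal G)\ge\tfrac12\theta^{\underline s}e^{nR}\ \text{ if }\theta>1.\tag{5.2}$$

In the discrete case, one family of functions serves both bounds. For each $s\in\mathcal I$, fix a $P^\circ\in\mathcal K_{1/2}$ with full support and write $b^\circ=b_{P^\circ}$. For $\gamma>0$ and real $u$, let
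$$\kappa_{s,\gamma}(\mathbf y,u)=e^{-nH(\hat q)-\gamma nd^2(\hat q,q_s)}\Big(1+\frac{|u-nH(\hat q)-n\langle\hat q,b^\circ\rangle|}{\tau}\Big)^{-2}.$$
The next four lemmas hold for discrete channels, $s\in\mathcal I$, and large $n$. They are proved in Appendices A–D.

**Lemma 5.3.** *If $t\ge1$, $P\in\mathcal K_t$, and $nd^2(\hat q,q_s)\le t$, then*
$$n\langle q_s,v_P+(b_P-b^\circ)^2\rangle\le Kt\omega^2,\qquad n|\langle\hat q,b_P-b^\circ\rangle|\le Kt^2\tau.$$

**Lemma 5.4.** *For each $\gamma>0$ there is a $K_\gamma$ such that $\sum_{\mathbf y}\kappa_{s,\gamma}(\mathbf y,u)\le K_\gamma\,\sigma_n(s)/\sqrt n$ for all $u$.*

**Lemma 5.5.** *There are a constant $\gamma>0$ and a distribution $\Pi_s$ on $\mathcal X^n$ such that for all $\mathbf y$ and all real $z$,*
$$\Pi_s\{\mathbf x:W^n(\mathbf y|\mathbf x)>e^z\}\le\frac K\tau\,e^{-(1-\alpha)nC(s)-\alpha(z+nH(\hat q))-\gamma nd^2(\hat q,q_s)}\Big(1+\frac{|z-n\langle\hat q,b^\circ\rangle|}\tau\Big)^{-2}.$$

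**Lemma 5.6.** *For each $\gamma>0$ there is a $K_\gamma$ such that for every grid $\mathcal G$ and every $\hat q$,*
$$\sum_{s'\in\mathcal G:\ r(s')\le r(s)}e^{-\gamma n[r(s)-r(s')+d^2(\hat q,q_{s'})]}\le K_\gamma.$$

### B. The Lower Bounds

*Proof of Theorem 5.2 and of the lower bound in Theorem 5.1.* Take $\theta\le1$ and a grid satisfying (5.2). We construct a measure $\mu$ with
$$\int\min\{W^n(\cdot|\mathbf x),\mu\}\ge c\epsilon\quad\text{for all }\mathbf x,\qquad\|\mu\|\le K\epsilon\,\mathsf M(\mathcal G)+o(\epsilon e^{nR}).\tag{5.3}$$
Then (3.1) gives $P_e^{(n)}\ge(c-K\theta^{\underline s}-o(1))\,\epsilon$, and a small $\theta$ finishes the proof.

Let $\mathbf x$ have composition $p$. Call $p$ *good* if $\sup_s[A_s(p)-sE_n]>R-\delta/2$, and *bad* otherwise. Once an order $s$ has been chosen for $p$, let $q$, $V$, and $P$ be as in Lemma 4.1. Let $\mathbf Y\sim V^n(\cdot|\mathbf x)$ and $S=\ln(W^n(\mathbf Y|\mathbf x)/q^n(\mathbf Y))$. Then
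$$\frac{W^n}{V^n}=e^{(1-\alpha)(S-nA_s(p))},\qquad\mathbf ES=n\big[A_s(p)-(1+s)\dot A_s(p)\big],\qquad\operatorname{Var}S=n\vartheta(s,P).\tag{5.4}$$

*Bad compositions.* Fix $s_0$ with $C(s_0)<R-\delta$, and fix a small $\eta>0$. Let $s$ be the smallest order in $[s_0,\infty)$ with $\dot A_s(p)\le E-\eta$. It is bounded, because $s\dot A_s(p)\le\ln|\mathcal X|$.

Either $s=s_0$ or $\dot A_s(p)=E-\eta$. In both cases, for small $\eta$ and large $n$,
$$D(V\|q|p)=A_s(p)-s\dot A_s(p)\le R-\delta/3.$$
Both $\ln(V^n/W^n)$ and $\ln(V^n/q^n)$ are affine in $S$ and have variance $O(n)$. By Chebyshev's inequality, with probability at least $1/2$,
$$W^n\ge e^{-nE_n}V^n\qquad\text{and}\qquad q^n\ge e^{-n(R-\delta/4)}V^n.$$
Thus $\mu_p=e^{n(R-\delta/4-E_n)}q^n$ satisfies $\int\min\{W^n(\cdot|\mathbf x),\mu_p\}\ge\epsilon/2$. There are at most $(n+1)^{|\mathcal X|}$ compositions, so these measures have total mass $o(\epsilon e^{nR})$.

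*Good compositions.* The supremum is attained at an order $s_p$ in a fixed compact set, and $\dot A_{s_p}(p)=E_n$. Choose $s=(j+h)/\sqrt n$ within $n^{-1/2}$ of $s_p$. By Lemma 4.1, for large $n$,
$$|\dot A_s(p)-E_n|\le Kn^{-1/2},\qquad I_s(P)\ge A_s(p)\ge R+sE-\delta.$$
Hence $s\in\mathcal G$, and $\vartheta(s,P)\ge c$ by Lemma 4.2. Put
$$t=1+n\big(C(s)-A_s(p)\big),\qquad a=n\big[A_s(p)-(1+s)E_n\big]=u_s-t+1.$$
Then $P\in\mathcal K_t$ and $|a-\mathbf ES|\le K\sqrt n$.

By (4.4) and (5.4), Lemma 3.1 applies with any $U$ that meets its hypotheses. The event $G=\{|S-a|\le B,\ \|U\|\le B\}$ then satisfies
$$W^n(G|\mathbf x)\ge e^{-B}\epsilon,\qquad W^n(\mathbf y|\mathbf x)\le Ke^{u_s-t}q^n(\mathbf y)\ \text{ on }G.\tag{5.5}$$

It remains to choose $U$ and a measure $\mu_s$, depending on $s$ but not on $\mathbf x$, such that
$$W^n(\cdot|\mathbf x)\le\mu_s\ \text{ on }G,\qquad\|\mu_s\|\le Ke^{u_s}\sigma_n(s)/\sqrt n=K\epsilon\,\sigma_n(s)e^{nr(s)}.\tag{5.6}$$
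The sum of all $\mu_s$ and all $\mu_p$ will then satisfy (5.3).

*Discrete channels.* Let $N(x,y)$ be the joint counts of $(\mathbf x,\mathbf Y)$, and write $J=J_{s,P}$. Let $U$ have the coordinates $(N-nJ)/\sqrt{nJ}$ on the support of $J$, so that $\mathbf E\|U\|^2\le|\mathcal X||\mathcal Y|$.

The divergence is at most the chi-square divergence, so $nD(\hat q\|q)\le B^2$ on $G$. By (4.3), it follows that $nd^2(\hat q,q_s)\le Kt$. Since $\sum J(\ln W-b_P)=0$, the Cauchy–Schwarz inequality gives
$$\big|\ln W^n(\mathbf y|\mathbf x)-n\langle\hat q,b_P\rangle\big|\le B\sqrt{n\langle q,v_P\rangle}.$$
We also have $S=\ln W^n+nH(\hat q)+nD(\hat q\|q)$ and $nq\le2nq_s+Kt$. Lemma 5.3, applied with $Kt$ in place of $t$, now shows that on $G$
$$|u_s-nH(\hat q)-n\langle\hat q,b^\circ\rangle|\le Kt^2\tau.$$
Finally, $q^n(\mathbf y)\le e^{-nH(\hat q)}$. Hence $e^{-t}q^n(\mathbf y)\le K\kappa_{s,\gamma}(\mathbf y,u_s)$ on $G$ for a small constant $\gamma$. By (5.5) and Lemma 5.4, the measure $\mu_s=Ke^{u_s}\kappa_{s,\gamma}(\cdot,u_s)$ satisfies (5.6).

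*Arbitrary output spaces.* For each integer $k\ge2$, there is a set $\mathcal Q_k\subset\mathcal K_k$ of at most $(Kk)^{|\mathcal X|}$ points that meets every set $(1-\frac1k)P+\frac1k\mathcal K_k$ with $P\in\mathcal K_k$.

To see this, use the norm with unit ball $\mathcal K_k-\mathcal K_k$. The set $\mathcal K_k$ contains the ball of radius $1/|\mathcal X|$ about its centroid. Hence a maximal $1/(k|\mathcal X|)$-separated subset of $\mathcal K_k$ will do, and a volume comparison bounds its size.

Take $k=\lceil t\rceil+1$ and $P'=(1-\frac1k)P+\frac1kP''\in\mathcal Q_k$, with $P''\in\mathcal K_k$. Put $q'=q_{s,P'}$. Since $P\le2P'$, we have $q\le Kq'$. By (4.1), (2.1), (4.3), and the convexity of $Z_s$,
$$Z_s(P')\int q'^{\,\alpha}q^{1-\alpha}\ge(1-\tfrac1k)Z_s(P)+\tfrac1kZ_s(P'')-\tfrac1kd^2(q_{s,P''},q)\ge Z_s(P')-\frac Kn.$$
Thus $d^2(q,q')\le K/n$. Because $q/q'$ is bounded, $D(q\|q')$ and $\int q\ln^2(q/q')$ are both $O(d^2(q,q'))$.

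Since $\sum p(x)V_x=q$, we may take $U=\ln(q^n/q'^{\,n})(\mathbf Y)-nD(q\|q')$. Then $q^n\le Kq'^{\,n}$ on $G$. Consequently
$$\mu_s=Ke^{u_s}\sum_{k\ge2}e^{-k}\sum_{P'\in\mathcal Q_k}q_{s,P'}^n$$
satisfies (5.6) with $\sigma_n(s)=\sqrt n$. ∎

### C. The Upper Bound

*Proof of the upper bound in Theorem 5.1.* Take $\theta>1$ and a grid satisfying (5.2). For each $s\in\mathcal G$, draw $M_s=\lfloor\sigma_n(s)e^{nr(s)}\rfloor$ codewords from $\Pi_s$, all independently. Number the messages so that $r(s)$ is nondecreasing.

For large $n$ we have $r(s)>0$ on $\mathcal I$, so $M'=\sum M_s\ge\mathsf M(\mathcal G)/2$. Choose $\theta$ so large that $M'\ge\lceil Le^{nR}\rceil$.

The decoder outputs the $L$ most likely messages. Let $N(\mathbf y,z)$ be the number of messages with likelihood greater than $e^z$. The average error probability $P_e$ of the code satisfies
$$M'P_e=\sum_{\mathbf y}\int(N(\mathbf y,z)-L)^+e^z\,dz.$$
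The quantity $(N-L)^+$ counts the messages above the level $e^z$ that are preceded by at least $L$ such messages.

Put $\Lambda_s=M_s\Pi_s\{\mathbf x:W^n(\mathbf y|\mathbf x)>e^z\}$. Independence and the union bound give
$$\mathbf E(N-L)^+\le\sum_{s\in\mathcal G}\Lambda_s\min\Big\{1,\sum_{s':\,r(s')\le r(s)}\Lambda_{s'}\Big\}^L.$$

In the term of index $s$, substitute $w=z+nH(\hat q)-u_s$. Since $nr(s)-(1-\alpha)nC(s)=\alpha u_s$ and $\sigma_n(s)\le\tau$, Lemma 5.5 gives
$$\Lambda_s\le Ke^{-\alpha w}e^{nH(\hat q)}\kappa_{s,\gamma}(\mathbf y,u_s+w)\le Ke^{-\alpha w-\gamma nd^2(\hat q,q_s)}.$$

For the order $s'$, the corresponding variable is $w+n(r(s)-r(s'))$. Let $\underline\alpha=\underline s/(1+\underline s)$. By Lemma 5.6, the inner sum is at most $Ke^{-\underline\alpha w}$ whenever $w\ge0$. Therefore
$$\mathbf E[M'P_e]\le K\sum_{s\in\mathcal G}e^{u_s}\int e^{(1-\alpha)w}\min\{1,e^{-L\underline\alpha w}\}\sum_{\mathbf y}\kappa_{s,\gamma}(\mathbf y,u_s+w)\,dw.$$

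The sum over $\mathbf y$ is at most $K\sigma_n(s)/\sqrt n$ by Lemma 5.4. The remaining integral is bounded, because $\underline s>1/L$ means $(L+1)\underline\alpha>1$. Hence
$$\mathbf E[M'P_e]\le K\epsilon\,\mathsf M(\mathcal G)\le2K\epsilon M'.$$
Some code therefore has $P_e\le2K\epsilon$. Keeping its best $\lceil Le^{nR}\rceil$ messages completes the proof. ∎

### D. Regular Rates

Call $R$ *regular* if $E_{sp}(R+h)=E_{sp}(R)-\rho_Rh+O(h^2)$ as $h\to0$. Following [6], call a set of inputs *singular* if $W(y|x)=W(y|x')$ whenever $x$ and $x'$ belong to the set and both probabilities are positive.

**Corollary 5.7.** *Let $W$ have a finite input set, and let $R\in(R_\infty,C)$.*

*(a) For every $\rho>\rho_R$, $P_e^{(n)}=\Omega(n^{-\frac12-\rho}e^{-nE_{sp}(R)})$.*

*(b) If $R$ is regular, then $P_e^{(n)}=\Omega(n^{-\frac{1+\rho_R}2}e^{-nE_{sp}(R)})$.*

*(c) Almost every rate is regular. If $W$ is discrete, then all but finitely many rates are regular.*

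*(d) Let $W$ be discrete, $R$ regular, and $\rho_R<L$. If some distribution that is optimal at $1/\rho_R$ has a nonsingular support, then (1.1) holds. If the set of inputs that are tight at $1/\rho_R$ is singular, then (1.2) holds.*

The first case of (d) includes every channel with positive entries, and the second includes every singular channel. For $L=1$, the upper bounds in (d) are due to [6].

*Proof.* For (a), choose $\delta$ so that $\underline s>1/\rho$. Then $\Gamma_n(n^{-\rho})\le Kn^{1-\rho\underline s}+o(1)\to0$, and Theorem 5.2 applies.

For the other parts, put $s^*=1/\rho_R$. Given $k\ge2$ and $\beta\in[0,1/2]$, let $\lambda=\rho_R(\beta+\frac12-\frac1k)$. In (5.1), substitute $s=s^*+un^{-1/k}$ and take $\xi$ to be a constant multiple of $n^{-\lambda}$. Since $\xi^{s-s^*}=e^{O(|u|n^{-1/k}\ln n)}$, we obtain two estimates.

1. If $g(s)\ge c|s-s^*|^k$ and $\sigma_n(s)\le Kn^\beta$ on $\mathcal I$, then $\xi_n\ge cn^{-\lambda}$.
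2. If $g(s)\le K|s-s^*|^k$ and $\sigma_n(s)\ge cn^\beta$ for $|s-s^*|\le cn^{-1/k}$, then $\xi_n\le Kn^{-\lambda}$.

(b) We always have $C(s)\le R+h+sE_{sp}(R+h)$. At a regular rate this gives $g(s)\ge h(s\rho_R-1)-Ksh^2$ for small $|h|$. Taking $h$ to be a small multiple of $s\rho_R-1$ yields $g(s)\ge c(s-s^*)^2$ on $\mathcal I$. Apply the first estimate with $k=2$ and $\beta=1/2$.

(c) The convex function $E_{sp}$ has a second order expansion almost everywhere. For a discrete channel, it is definable in the real field with exponentiation, which is o-minimal by Wilkie's theorem [20]. A definable function of one variable in an o-minimal expansion of the real field is $C^2$ outside a finite set [21, Ch. 7].

(d) Let $P^*$ be optimal at $s^*$. The function $R+sE-I_s(P^*)$ is smooth, nonnegative, and zero at $s^*$. Hence both $g(s)$ and $C(s)-I_s(P^*)$ are $O((s-s^*)^2)$.

Suppose that the support of $P^*$ is nonsingular. For $|s-s^*|\le cn^{-1/2}$, small full-support perturbations $P$ of $P^*$ lie in $\mathcal P_n(s)$ and have $\langle q_s,v_P\rangle\ge c$. Thus $\sigma_n(s)\ge c\sqrt n$ there. Both estimates apply with $k=2$ and $\beta=1/2$.

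Suppose instead that the tight inputs form a singular set, and let $\mathcal X'$ be its complement. For small $\delta$, (4.2) holds on $\mathcal X'$ with a uniform margin for all $s\in\mathcal I$. By (4.1), every $P\in\mathcal P_n(s)$ then has $P(\mathcal X')\le K/n$.

By (4.3), $f_{s,P}(y)\ge cq_s(y)$ unless $nq_s(y)\le K$. In either case, $nq_s(y)J_{s,P}(\mathcal X'|y)\le K$. Given $y$, the value of $\ln W(y|x)$ is the same for all tight inputs that can produce $y$. Hence $nq_sv_P\le K$ and $nq_s|b_P-b_{P'}|\le K$, so $\sigma_n\le K$ on $\mathcal I$. Both estimates apply with $k=2$ and $\beta=0$. ∎

### E. Exceptional Rates

**Theorem 5.8.** *For every $\rho>0$ and every integer $m\ge2$, there are a discrete channel and a rate $R\in(R_\infty,C)$ with $E_{sp}'(R)=-\rho$ such that, for every $L>\rho$,*
$$P_e^{(n)}=\Theta\Big(n^{-\frac12-\rho\left(1-\frac1{2m}\right)}e^{-nE_{sp}(R)}\Big).$$

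Thus regularity cannot be dropped from Corollary 5.7(b), and the degree in Corollary 5.7(a) cannot be improved. For $\rho<1$ and $L=1$, a comparison with [9] shows that the best codes beat all constant composition codes by a power of $n$.

*Proof.* Put $s^*=1/\rho$. We construct a channel for which $g$ vanishes only at $s^*$, and there to order exactly $2m$.

The Gauss–Hermite rule with $m$ nodes has positive weights. It approximates the standard normal expectation of a function $F$ with the error $\frac{m!}{(2m)!}F^{(2m)}(\zeta)$ for some real $\zeta$ [22]. Average the rules with $m$ and $2m$ nodes. This gives a distribution with at least $2m$ distinct atoms $z_j$, of masses $a_j>0$. The function
$$G(u)=\frac{u^2}2-\ln\sum_ja_je^{z_ju}$$
is positive for $u\ne0$ and vanishes at zero to order exactly $2m$.

The binary symmetric channel $\mathrm B_\phi$ with crossover probability $\phi\in(0,1/2)$ has the Rényi capacity
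$$\chi_\phi(s)=\ln2-(1+s)\ln\big(\phi^\alpha+(1-\phi)^\alpha\big).$$
This function is analytic in $s$, with $\chi_\phi'$ positive and bounded and $\chi_\phi''<0$. Write $\chi=\chi_{1/4}$.

The Rényi capacity is additive over products of channels. Its exponential is additive over sums of channels, that is, unions with disjoint alphabets, as one sees by minimizing $Z_s$. Let $\mathrm I_N$ be the noiseless channel with $N$ letters. The channel
$$\mathrm B_{1/4}^{\otimes k}\otimes\bigoplus_j\big(\mathrm B_{1/4}^{\otimes l_j}\otimes\mathrm B_{\phi_j}\otimes\mathrm I_{N_j}\big)$$
therefore has
$$C(s)=k\chi(s)+\ln\sum_jN_je^{l_j\chi(s)+\chi_{\phi_j}(s)}.$$

Put $h_k=(k|\chi''(s^*)|)^{-1/2}$ and $l_j=\lfloor(z_j+z_0)/(h_k\chi'(s^*))\rfloor$, where $z_0>\max|z_j|$. Choose the integers $N_j$ so that the numbers $N_je^{l_j\chi(s^*)}$, divided by their sum, tend to $a_j$ as $k\to\infty$.

Let $G_{k,\phi}(u)$ be the tangent of $C$ at $s^*$ minus $C$, evaluated at $s^*+h_ku$. As $k\to\infty$, it converges with all derivatives, locally uniformly in $(u,\phi)$, to
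$$G_\phi(u)=\frac{u^2}2-\ln\sum_ja_j(\phi)e^{z_ju}+u\sum_ja_j(\phi)z_j.$$
Here the probabilities $a_j(\phi)$ are proportional to $a_je^{\chi_{\phi_j}(s^*)}$. At $\phi^0=(1/3,\dots,1/3)$ we have $G_{\phi^0}=G$.

The map $\phi\mapsto(G_\phi^{(i)}(0))_{2\le i<2m}$ has full rank at $\phi^0$. Indeed, $\phi$ moves the weights freely. The weights move the first $2m-1$ moments freely, by the Vandermonde determinant. Moments and cumulants are related by a diffeomorphism.

The inverse function theorem thus gives $\phi^k\to\phi^0$ such that $G_{k,\phi^k}$ vanishes at zero to order at least $2m$. For any fixed $u_0$ and all large $k$, the order is exactly $2m$, and $G_{k,\phi^k}(u)>0$ for $0<|u|\le u_0$.

For the remaining orders, write $\Delta=|s-s^*|$. The term $k\chi(s)$ lies below its tangent by at least $ck\min\{\Delta,\Delta^2\}$. The logarithmic term differs from its tangent by at most $K\sqrt k\,\Delta$. Here $c$ and $K$ do not depend on $k$. Choosing first $u_0$ and then $k$ large, we find that $C$ lies strictly below its tangent for all $s\ne s^*$, and also in the limit $s\downarrow0$.

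Set $E=C'(s^*)>0$ and $R=C(s^*)-s^*E$. Then $R\in(R_\infty,C)$, $E_{sp}(R)=E$, and $g$ is as required. In particular, $E_{sp}'(R)=-\rho$.

At each order there is an optimal distribution with full support that is uniform on the factor $\mathrm B_{1/4}^{\otimes k}$ and independent of the other factor. It has $\langle q_s,v_P\rangle\ge c$ on $\mathcal I$, so $\sigma_n\ge c\sqrt n$ there. The two estimates in the proof of Corollary 5.7, with contact order $2m$ and $\beta=1/2$, give $\xi_n=\Theta(n^{-\rho(1-1/(2m))})$. Theorem 5.1 completes the proof. ∎

## VI. Discussion

Theorem 5.1 separates two ways in which a code can improve on the prefactor $n^{-1/2}$. The first is the spread of the likelihoods of competing codewords, which multiplies the size of the code by $\sigma_n$. The second is the use of several nearly optimal orders at once. When the Rényi capacity stays close to its supporting line over many grid points, the corresponding subcodes can be merged at the cost of only a constant factor in the error probability. This second effect is absent for constant composition codes, and it is the reason the refined SPB can fail.

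Unlike the bounds in [12], ours are asymptotic, and we have not tracked the constants. For infinite output spaces we have proved only a lower bound. Infinite input sets, cost constraints, and feedback are not treated. At and below the critical rate, the lower bounds remain valid for ordinary decoding, but we do not claim that they are tight.

## Appendix A. Proof of Lemma 5.3

Drop $s$ from $f_{s,P}$ and $Z_s$, and put $m_y=nq_s(y)$. For $P\in\mathcal K_t$, (4.3) gives $|\sqrt{nq_{s,P}(y)}-\sqrt{m_y}|\le K\sqrt t$, and the same holds for $\hat q$. Moreover, $f_P=Z(P)q_{s,P}^\alpha$ and $Z(P)=(1+O(t/n))\min Z$.

Call $y$ *heavy* if $m_y\ge K_1t$, where $K_1$ is a large constant. For heavy $y$ and $P,P'\in\mathcal K_t$,
$$\frac{\hat q(y)}{q_s(y)}\ \text{ and }\ \frac{f_P(y)}{f_{P'}(y)}\ \text{ lie in }[\tfrac12,2]\text{ and equal }1+O\big(\sqrt{t/m_y}\big).\tag{A.1}$$
For the other outputs, $m_y$ and $n\hat q(y)$ are $O(t)$. As $b_P$ and $v_P$ are bounded, these outputs contribute $O(t)$ to each sum below.

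Let $Q=(1-\lambda)P^\circ+\lambda P$ with $\lambda=c/t\le1/4$. By convexity,
$$Z(Q)/\min Z\le e^{(1-\alpha)/(2n)}+K\lambda t/n,$$
so $Q\in\mathcal P_n(s)$ if $c$ is small. The distribution $J_{s,Q}(\cdot|y)$ is a mixture of those for $P^\circ$ and $P$. The weight of the latter is $\lambda_y=\lambda f_P(y)/f_Q(y)$. Hence
$$b_Q-b^\circ=\lambda_y(b_P-b^\circ),\qquad v_Q\ge\lambda_yv_P+\lambda_y(1-\lambda_y)(b_P-b^\circ)^2.$$
For heavy $y$ we have $\lambda_y\in[\lambda/2,2\lambda]$, so $v_P+(b_P-b^\circ)^2\le Ktv_Q$. This proves the first claim.

For heavy $y$, (A.1) also gives
$$n\hat q(y)(b_P-b^\circ)=\lambda^{-1}m_y(b_Q-b^\circ)+O\big(\sqrt{tm_y}\,|b_P-b^\circ|\big).$$
The first terms sum to at most $Kt(\tau+t)$ in magnitude, by the definition of $\tau$. The error terms are $O(t\omega)$ by the first claim. This proves the second claim. ∎

## Appendix B. Proof of Lemma 5.4

Let $N_y=n\hat q(y)$, so that $nd^2(\hat q,q_s)=\sum_y(\sqrt{N_y}-\sqrt{m_y})^2$. By Stirling's formula, the number of sequences with these counts, multiplied by $e^{-nH(\hat q)}$, is at most $K\sqrt n\prod_y(1+N_y)^{-1/2}$. Grouping $N$ by the integer part of $\sqrt N$ shows that, uniformly in $m\ge0$,
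$$\sum_{N\ge0}(1+N)^{-1/2}e^{-\gamma(\sqrt N-\sqrt m)^2}\le K_\gamma.\tag{B.1}$$
Some count is at least $n/|\mathcal Y|$, and it is determined by the others. Hence
$$\sum_{\mathbf y}e^{-nH(\hat q)-\gamma nd^2(\hat q,q_s)}\le K_\gamma.\tag{B.2}$$
This proves the lemma when $\tau\ge\eta\sqrt n$, for any fixed $\eta>0$.

Now let $\tau<\eta\sqrt n$, and write $q^\circ=q_{s,P^\circ}$. By Lemma 4.2, the variance of $\imath$ under $J_{s,P^\circ}$ is at least $c$. This variance equals
$$\langle q^\circ,v_{P^\circ}\rangle+\operatorname{Var}_{q^\circ}(b^\circ-\ln q^\circ).$$
The first term is at most $2\eta^2+K/n$. For small $\eta$, the second term is therefore at least $c/2$.

Outputs of small probability contribute little to that variance, since $q\ln^2q\to0$ as $q\to0$. So there are a constant $c_1>0$ and outputs $y_1,y_2$ with $q^\circ(y_i)\ge c_1$ at which the values of $b^\circ-\ln q^\circ$ differ by at least $c_1$.

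Consider the convex set $\{\hat q:d(\hat q,q_s)\le\eta_1\}$ for a small constant $\eta_1$. On it, $\hat q(y_i)\ge c_1/2$. Also, the derivative of $H(\hat q)+\langle\hat q,b^\circ\rangle$, as mass moves from $y_2$ to $y_1$, has constant sign and magnitude at least $c_1/2$.

Fix all the other counts. Within this set, the last factor of $\kappa_{s,\gamma}$ then sums over $N_{y_1}$ to at most $K\tau$. Furthermore,
$$\sqrt n\,(1+N_{y_1})^{-1/2}(1+N_{y_2})^{-1/2}\le K/\sqrt n.$$
Summing over the other counts with (B.1) gives $K_\gamma\tau/\sqrt n$. Compositions outside the set contribute an exponentially small amount, by (B.2) with $\gamma/2$ in place of $\gamma$. ∎

## Appendix C. Proof of Lemma 5.5

Choose $P_0,P_1,P_2\in\mathcal P_n(s)$ with
$$1+\sqrt{n\langle q_s,v_{P_0}\rangle}\ge\omega/2,\qquad n\langle q_s,b_{P_2}-b_{P_1}\rangle\ge\tau-\omega-1.$$
Define
$$Q_\lambda=\tfrac14\big[P_0+(2-\lambda)P_1+(1+\lambda)P_2\big],\qquad\Pi_s=\int_0^1Q_\lambda^n\,d\lambda.$$

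Fix $\mathbf y$, put $t=1+nd^2(\hat q,q_s)$, and write $Q=Q_\lambda\in\mathcal P_n(s)$. Let $T=\sum_i\ln W(y_i|X_i)$, where the $X_i\sim J_{s,Q}(\cdot|y_i)$ are independent. A change of measure gives
$$Q^n\{W^n(\mathbf y|\cdot)>e^z\}\le e^{-\alpha z}\prod_if_Q(y_i)\ \mathbf E\,e^{-\alpha|T-z|}.$$
By (2.1) and (4.3), $nD(\hat q\|q_{s,Q})\ge t/2-K$. Therefore
$$\prod_if_Q(y_i)\le Ke^{-(1-\alpha)nC(s)-\alpha nH(\hat q)-\alpha t/2}.$$
The factor $e^{-\alpha t/2}$ absorbs any power of $t$. With $B^\circ=n\langle\hat q,b^\circ\rangle$, it thus suffices to prove
$$\int_0^1\mathbf E\,e^{-\alpha|T-z|}\,d\lambda\le\frac{Kt^7}\tau\Big(1+\frac{|z-B^\circ|}\tau\Big)^{-2}.\tag{C.1}$$

The mean of $T$ is $B(\lambda)=n\langle\hat q,b_Q\rangle$. Put $\Sigma=1+\sqrt{n\langle\hat q,v_Q\rangle}$. Since $n\hat q(y)\le2m_y+2t$, we have $\Sigma\le K\sqrt t\,\omega$. For heavy $y$, (A.1) and the mixture structure give $v_Q\ge v_{P_0}/8$. Hence $\omega^2\le K(\Sigma^2+t)\le Kt\Sigma^2$. Lemma 3.2 now gives
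$$\mathbf E\,e^{-\alpha|T-z|}\le Kt^{3/2}\frac{\omega}{(\omega+|z-B(\lambda)|)^2}.\tag{C.2}$$

Differentiating the mean, we get
$$B'(\lambda)=\frac n4\Big\langle\hat q,\ \frac{f_{P_2}}{f_Q}(b_{P_2}-b_Q)-\frac{f_{P_1}}{f_Q}(b_{P_1}-b_Q)\Big\rangle.$$
The ratios here are at most $4$. Lemma 5.3 with $t=1$ gives $\sqrt{m_y}\,|b_{P_i}-b_Q|\le K\omega$. By (A.1), therefore,
$$B'(\lambda)=\tfrac n4\langle q_s,b_{P_2}-b_{P_1}\rangle+O(\sqrt t\,\omega+t)\ge\tau/4-K_2t\omega$$
for a constant $K_2$.

If $\tau\ge8K_2t\omega$, then $B'\ge\tau/8$, and the fraction in (C.2) has integral at most $16/\tau$. Otherwise the fraction is at most $1/\omega\le8K_2t/\tau$. In both cases the left side of (C.1) is at most $Kt^{5/2}/\tau$.

By Lemma 5.3, $|B(\lambda)-B^\circ|\le K_3t^2\tau$ for a constant $K_3\ge1$. If $|z-B^\circ|\le2K_3t^2\tau$, the bound just obtained implies (C.1). If not, the fraction in (C.2) is at most $4\tau/|z-B^\circ|^2$, which again implies (C.1). ∎

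## Appendix D. Proof of Lemma 5.6

Fix an optimal distribution for each order in $\mathcal I$. We first show that if the distributions for $s$ and $s'$ have the same support, then
$$C(s')\le C(s)+\ell_s(s'-s)-c(s'-s)^2+Kd^2,\tag{D.1}$$
where $d=d(q_s,q_{s'})$ and $\ell_s$ is a bounded number that depends only on $s$. It is enough to treat small $d$, since otherwise a large $K$ makes (D.1) trivial.

Let $P$ be the distribution for $s$, and take expectations under $J_{s,P}$. Put $\alpha'=s'/(1+s')$ and $\Delta=\alpha'-\alpha$. Every input in the support of $P$ is tight at $s'$. Averaging (4.2) over $P$ gives
$$e^{-(1-\alpha')C(s')}=e^{-(1-\alpha)C(s)}\,\mathbf E\big[e^{\Delta\imath}(q_{s'}/q_s)^{1-\alpha'}\big].\tag{D.2}$$

Let $h=\min\{q_{s'}/q_s,4\}^{1-\alpha'}$. The set $\{q_{s'}>4q_s\}$ has $q_{s'}$-mass at most $4d^2$. Thus (2.1) gives $\mathbf Eh\ge1-5d^2$. We also have $\mathbf E(h-1)^2\le9d^2$.

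Let $\tilde\imath=\imath-\mathbf E\imath$. Its variance is at least $c$ by Lemma 4.2, and its third absolute moment is bounded by (4.4). Hence $\mathbf E\min\{\tilde\imath^2,1\}\ge c$. The inequality $e^v\ge1+v+\frac13\min\{v^2,1\}$ and the Cauchy–Schwarz inequality give
$$\mathbf E\big[he^{\Delta\tilde\imath}\big]\ge1-5d^2-K|\Delta|d+c\Delta^2\ge1+\tfrac c2\Delta^2-K'd^2.$$
Insert this in (D.2), take logarithms, and multiply by $-(1+s')$. Since $(1+s')\Delta=(s'-s)/(1+s)$, we obtain (D.1) with $\ell_s=(C(s)-\mathbf E\imath)/(1+s)$.

Now let $u\ge1$. Consider the terms of the sum in the lemma with $n[r(s)-r(s')+d^2(\hat q,q_{s'})]\le u$. Sort their orders into at most $2^{|\mathcal X|}$ classes according to the support.

Let $s_1$ and $s_3$ be the smallest and largest members of a class, and let $s_2$ be any member. For some $j\in\{1,3\}$ we have $(\ell_{s_2}-E_n)(s_j-s_2)\le0$. Then (D.1) gives
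$$c(s_j-s_2)^2\le r(s_2)-r(s_j)+Kd^2(q_{s_2},q_{s_j})\le Ku/n.$$
Every member of the class thus lies within $K\sqrt{u/n}$ of one of its two extremes. The grid has spacing $n^{-1/2}$, so there are at most $K\sqrt u$ such terms. Summing over integer values of $u$ with the weights $e^{-\gamma(u-1)}$ proves the lemma. ∎
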